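# Tight bounds for spanners of complete multipartite geometric graphs in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colour $n$ points in the plane and join every two points of different colours. We show that this graph always has a spanner with stretch exactly $3$ and $O(n\log n)$ edges, and a spanner with stretch $3+\varepsilon$ and $O(n\log(2/\varepsilon))$ edges. Both bounds are tight. The best previous bounds for stretch $3+\varepsilon$ were $O(n/\sqrt\varepsilon)$ and $\Omega(n\log\log(1/\varepsilon))$. In $\mathbb R^d$ we improve the upper bound from $O(\varepsilon^{-(d-1)/2}n)$ to $O(\varepsilon^{-(d-1)/4}n)$, and we show that a factor $\varepsilon^{-\Omega(d)}$ is necessary for $d\ge5$.

## 1. Introduction

Let $S\subset\mathbb R^d$ be a set of $n$ points with a colouring $\chi$ that uses exactly $k\ge2$ colours. The *complete $k$-partite geometric graph* has an edge of length $|pq|$ for every *bichromatic pair*, that is, whenever $\chi(p)\ne\chi(q)$. A subgraph is a *$t$-spanner* if it joins every bichromatic pair $p,q$ by a path of length at most $t|pq|$.

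Let $f_d(n,k,\varepsilon)$ be the least number such that every such graph has a $(3+\varepsilon)$-spanner with at most that many edges. We allow $\varepsilon=0$, with the convention $1/0=\infty$. Implicit constants depend only on $d$.

### Previous results

Bose, Carmi, Couture, Maheshwari, Morin and Smid [4] constructed, for fixed $\varepsilon>0$, a $(5+\varepsilon)$-spanner with $O(n)$ edges and a $(3+\varepsilon)$-spanner with $O(n\log n)$ edges, both in $O(n\log n)$ time. They also showed that any stretch below $3$ can require $\Omega(n^2)$ edges.

Fung and Tóth [12] recently removed the factor $\log n$. They proved
$$f_2(n,2,\varepsilon)=O(n/\sqrt\varepsilon),$$
with construction time $O(\varepsilon^{-1/2}n\log n)$. They outlined an extension giving $f_d(n,k,\varepsilon)=O(\varepsilon^{-(d-1)/2}n)$. They also proved
$$f_2(n,2,\varepsilon)=\Omega(n\log\log(1/\varepsilon))\qquad\text{for } n=\Omega(\varepsilon^{-1/2}),$$
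and raised the problem of finding the optimal dependence on $\varepsilon$ in the plane. For two-coloured points on a line they obtained stretch exactly $3$ with at most $2n-3$ edges.

For stretch exactly $3$ in the plane, the best bound we know of is $O(n^{3/2})$, which holds for all weighted graphs [1].

### New results

We determine the planar function up to an absolute constant factor, for all values of the three parameters.

**Theorem 1.** *Let $2\le k\le n$, $m=n-k$ and $0\le\varepsilon\le1$. Then*
$$f_2(n,k,\varepsilon)=\Theta\Big(n+m\log\big(2+\min\{m,1/\varepsilon\}\big)\Big).$$
*A spanner within this bound can be computed in expected time $O\big(n\log n+n\log^3(2+\min\{n,1/\varepsilon\})\big)$.*

In particular, for $k\le n/2$ the answer is $\Theta(n\log n)$ when $\varepsilon=0$, and $\Theta(n\log(2/\varepsilon))$ when $1/n\le\varepsilon\le1$.

The upper bound for stretch $3$ holds in a stronger and more general form. Write $H_n=\sum_{i=1}^n1/i$.

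**Theorem 2.** *Let $\alpha\ge1$. Let $W$ be a finite connected graph with positive edge lengths, such that every simple minor of $W$ with $v$ vertices has at most $\alpha v$ edges. Let $S$ be a coloured set of $n$ vertices of $W$, and let $|pq|$ denote distance in $W$.*

*There is a graph on $S$ with at most $(8\alpha+1)nH_n$ edges, all bichromatic, in which every bichromatic pair $p,q$ is joined by a walk of three edges, each of length at most $|pq|$. For points in the Euclidean plane, $25nH_n$ edges suffice.*

In higher dimensions we halve the exponent of $1/\varepsilon$. We also show that the planar behaviour fails from dimension five on.

**Theorem 3.**

*(a) For $d\ge2$, all $k$, and $0<\varepsilon\le1$, we have $f_d(n,k,\varepsilon)=O(\varepsilon^{-(d-1)/4}n)$.*

*(b) For $d\ge5$ and $0\le\varepsilon\le1$, we have $f_d(n,2,\varepsilon)=\Omega\big(n\cdot\min\{n^{1/3},(1/\varepsilon)^{\lfloor d/5\rfloor/4}\}\big)$.*

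The bounds in Theorem 3 do not match, and we leave the exact dependence on $\varepsilon$ open for $d\ge3$.

Section 2 proves Theorem 2. Section 3 reduces the Euclidean problem to pairs of monochromatic clusters, with no loss in stretch. Sections 4 and 5 prove the size bounds of Theorem 1, Section 6 proves Theorem 3, and Section 7 gives the running time.

## 2. Stretch exactly 3

### 2.1 Hub systems

Let $S$ be a finite coloured metric space and let $\lambda\ge1$. A *$\lambda$-hub system* assigns two sets $\Gamma(p),\Lambda(p)\subseteq S$ to each $p\in S$ so that:

- no point of $\Gamma(p)$ has colour $\chi(p)$;
- every bichromatic pair can be ordered as $(p,q)$ so that some $h\in\Gamma(p)\cap\Lambda(q)$ satisfies $|ph|\le\lambda|pq|$.

The *size* of the system is $\sum_p(|\Gamma(p)|+|\Lambda(p)|)$.

**Lemma 4.** *A $\lambda$-hub system of size $s$ yields a graph with at most $s$ edges, all bichromatic, in which every bichromatic pair $p,q$ is joined by a walk of three edges, each of length at most $\lambda|pq|$.*

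*Proof.* Join each $p$ to all points of $\Gamma(p)$. Next, for each $q$ and each $h\in\Lambda(q)$, consider the candidates
$$\{x\in S: h\in\Gamma(x),\ \chi(x)\ne\chi(q)\}.$$
If there are any, let $x(q,h)$ be a candidate minimizing $\max\{|xh|,|xq|\}$, and join it to $q$. This gives at most $s$ edges, all bichromatic.

Let $(p,q)$ and $h$ be as in the definition of a hub system. Then $p$ is a candidate for $(q,h)$, so $x=x(q,h)$ exists and
$$\max\{|xh|,|xq|\}\le\max\{|ph|,|pq|\}\le\lambda|pq|.$$
The edges $ph$, $hx$ and $xq$ are all present, and they form the required walk. ∎

### 2.2 Counting nearest pairs

Let $W,S,\alpha$ be as in Theorem 2, and fix a numbering of $S$. For each vertex $x$ of $W$, let $<_x$ order $S$ by distance from $x$, with ties broken by the numbering. For $s,s'\in S$,
$$\text{if $y$ is on a shortest path from $x$ to $s$ and } s'<_y s,\text{ then } s'<_x s. \tag{1}$$
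Indeed, $|xs'|\le|xy|+|ys'|\le|xy|+|ys|=|xs|$. If equality holds throughout, then $|ys'|=|ys|$, so $s'$ has the smaller number.

For $T\subseteq S$, let $D(T)$ be the set of unordered pairs that are the first two elements of $T$ under $<_x$ for some vertex $x$ of $W$. Define
$$D^*(T)=\bigcup_{\text{colours }c}D\big(T\setminus\chi^{-1}(c)\big).$$

**Lemma 5.** *For all $T\subseteq S$, we have $|D(T)|\le\alpha|T|$ and $|D^*(T)|\le4\alpha|T|$.*

*Proof.* For $s\in T$, let $V_s$ be the set of vertices $x$ such that $s$ is the first element of $T$ under $<_x$. These Voronoi cells are disjoint, $s\in V_s$, and each cell is connected by (1).

Suppose that $a$ is first and $b$ is second in $T$ under $<_x$. By (1), every vertex on a shortest path from $x$ to $b$ lies in $V_a\cup V_b$. The path starts in $V_a$ and ends in $V_b$, so the two cells are adjacent. Contracting the cells shows that $(T,D(T))$ is a simple minor of $W$. This proves the first bound.

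For the second bound we apply the sampling argument of Clarkson and Shor [7] to whole colour classes. Keep each colour independently with probability $1/2$, and let $T'$ consist of the points of $T$ whose colours are kept.

Let $\{a,b\}\in D(T\setminus\chi^{-1}(c))$. With probability at least $1/8$, the colours of $a$ and $b$ are kept and $c$ is discarded. In that event $\{a,b\}\subseteq T'\subseteq T\setminus\chi^{-1}(c)$, so $\{a,b\}\in D(T')$. Therefore
$$|D^*(T)|/8\le\mathbb E|D(T')|\le\alpha|T|/2.\qquad ∎$$

### 2.3 Proof of Theorem 2

Let $s_1,\dots,s_n$ be a uniformly random permutation of $S$. For an ordered bichromatic pair $(p,q)$, put
$$Q(p,q)=\{s\in S:\chi(s)\ne\chi(p),\ s\le_p q\}.$$
This set contains $q$. Let $h(p,q)$ be its earliest element in the permutation, and insert $h(p,q)$ into both $\Gamma(p)$ and $\Lambda(q)$. Doing this for all ordered bichromatic pairs gives a $1$-hub system. The sets $\Gamma(p)$ are coloured versions of Cohen's least-element lists [8].

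**The sets $\Gamma$.** List the points not of colour $\chi(p)$ in the order $<_p$. The $i$-th point is in $\Gamma(p)$ only if it is the earliest of the first $i$ in the permutation. This has probability $1/i$, so $\mathbb E|\Gamma(p)|\le H_n$.

**The sets $\Lambda$.** Suppose that $s_j\in\Lambda(s_l)$ with $j\ne l$, say $s_j=h(p,s_l)$. Then $j<l$. Put
$$T_{jl}=\{s_1,\dots,s_j,s_l\}.$$
By the choice of the hub, $T_{jl}\cap Q(p,s_l)=\{s_j,s_l\}$. Moreover, $Q(p,s_l)$ is an initial segment, under $<_p$, of the points not of colour $\chi(p)$. Hence $s_j$ and $s_l$ are the first two elements of $T_{jl}\setminus\chi^{-1}(\chi(p))$, and so
$$\{s_j,s_l\}\in D^*(T_{jl}).$$

Now fix $j<l$ and condition on the set $T_{jl}$. The pair $\{s_j,s_l\}$ is then uniformly distributed among the two-element subsets of $T_{jl}$. By Lemma 5,
$$\Pr[s_j\in\Lambda(s_l)]\le\frac{4\alpha(j+1)}{\binom{j+1}{2}}=\frac{8\alpha}{j}. \tag{2}$$

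The case $j=l$ contributes at most $n$ entries. The expected size of the system is therefore at most
$$nH_n+n+8\alpha\sum_{j=1}^{n}\frac{n-j}{j}=nH_n+n+8\alpha n(H_n-1)\le(8\alpha+1)nH_n.$$
Some permutation gives a system of at most this size, and Lemma 4 gives the required graph.

Finally, let $S\subset\mathbb R^2$. Take the union of all segments between points of $S$, with vertices at the points of $S$ and at all crossings. This is a planar graph $W$ in which distances between points of $S$ are Euclidean. We may therefore take $\alpha=3$. ∎

## 3. Reduction to pairs of clusters

A *cluster pair* $(R,B)$ consists of two nonempty monochromatic sets of different colours, contained respectively in cubes $X,Y$ of a common diameter $\delta$ with
$$18\delta\le\operatorname{dist}(X,Y)\le40\delta.$$
We call $R$ red and $B$ blue. Such pairs are also the critical case in [4, 12]. The next lemma handles all other bichromatic pairs with stretch $3$, at a cost independent of $\varepsilon$.

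**Lemma 6.** *For every coloured set $S$ of $n$ points in $\mathbb R^d$, there are a graph $G_0$ with $O(n)$ edges, all bichromatic, and a family of cluster pairs of subsets of $S$, such that:*

1. *each point belongs to $O(1)$ cluster pairs;*
2. *each bichromatic pair $p,q$ either has distance at most $3|pq|$ in $G_0$, or has one point on each side of some cluster pair.*

*Proof.* For each $p$, choose a point $\nu(p)$ of another colour such that $w(p):=|p\,\nu(p)|$ satisfies
$$w(p)\le2|pq|\qquad\text{whenever }\chi(q)\ne\chi(p). \tag{3}$$
A nearest point of another colour will do. The factor $2$ is only needed for the fast algorithm.

To *link* distinct points $x,y$, name them so that $w(x)\le w(y)$. If their colours differ, add the edge $xy$. Otherwise add the edges $x\nu(x)$ and $\nu(x)y$. A link uses at most two bichromatic edges and gives a path of length at most
$$|xy|+2\min\{w(x),w(y)\}. \tag{4}$$

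**Leaders.** Translate $S$ into the open positive orthant. The *level-$i$ cells*, for $i\in\mathbb Z$, are the half-open cubes of the standard grid of side $2^i$. Their diameter is $\delta_i=2^i\sqrt d$.

Order $S$ by increasing $w$, breaking ties in a fixed way. The *leader* of a nonempty cell is its first point. Write $p_i$ for the leader of the level-$i$ cell containing $p$, so that $w(p_i)\le w(p)$. A leader at one level is a leader at all lower levels. Let $\tau(x)$ be the highest level at which $x$ is a leader. It is finite except for the first point of $S$, for which we put $\tau=\infty$.

**The graph $G_0$.** Let $I(x)$ consist of all levels $i$ with $\delta_i<w(x)<80\delta_i$, together with $\tau(x)$ if it is finite. For each $x$ and each $i\in I(x)$, link $x$ to all other level-$i$ leaders within distance $42\delta_i$. Since $|I(x)|\le8$, this creates $O(n)$ edges. We need two facts.

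*(A) Any two distinct level-$i$ leaders $x,y$ with $|xy|\le42\delta_i$ are linked.*

Assume $\tau(x)\le\tau(y)$. Then $i\le\tau(x)<\infty$, and $y$ is a leader at level $\tau(x)$. The link is made at that level.

*(B) If $w(p)\le2\delta_i$, then the distance from $p$ to $p_i$ in $G_0$ is at most $10\delta_i$.*

Choose $j\le i$ with $\delta_j<w(p)\le2\delta_j$. Then $j\in I(p)$, so $p$ equals $p_j$ or is linked to it. For $j<l\le i$, the points $p_{l-1}$ and $p_l$ are level-$(l-1)$ leaders within distance $\delta_l$, so by (A) they are equal or linked. By (4), the step that reaches $p_l$ costs at most $\delta_l+2w(p)\le5\delta_l$, for each $j\le l\le i$. These costs sum to at most $10\delta_i$.

**The cluster pairs.** Put
$$P_i=\{x\in S:2\delta_i<w(x)<80\delta_i\}.$$
By (3), a level-$i$ cell that meets $P_i$ contains points of only one colour. Take the pair $(X\cap P_i,Y\cap P_i)$ whenever $X,Y$ are level-$i$ cells with $18\delta_i\le\operatorname{dist}(X,Y)\le40\delta_i$ and the two sets are nonempty and of different colours. A point lies in at most six sets $P_i$, and a cell has $O(1)$ possible partners. This proves property 1.

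**Stretch.** Let $p,q$ be bichromatic with $w(p)\le w(q)$. Choose $i$ such that $\delta=\delta_i$ satisfies $20\delta\le|pq|<40\delta$. By (3), $w(q)<80\delta$. There are three cases.

- Suppose $w(q)\le2\delta$. By (A), $p_i$ and $q_i$ are linked. By (B) and (4), the distance from $p$ to $q$ in $G_0$ is at most $10\delta+(|pq|+2\delta+4\delta)+10\delta\le3|pq|$.
- Suppose $w(p)\le2\delta<w(q)$. Then $i\in I(q)$, so $q$ is linked to $p_i$. The distance is at most $10\delta+(|pq|+\delta+4\delta)\le3|pq|$.
- Suppose $2\delta<w(p)$. Then $p,q\in P_i$, and their level-$i$ cells are at distance between $18\delta$ and $40\delta$. So $p$ and $q$ lie on opposite sides of a cluster pair.

This proves property 2. ∎

Thus $G_0$, together with a $(3+\varepsilon)$-spanner for each cluster pair, is a $(3+\varepsilon)$-spanner for $S$.

## 4. The upper bound in the plane

**Lemma 7.** *For $0\le\varepsilon\le1$, every cluster pair in the plane with $N$ points in total has a $(3+\varepsilon)$-spanner with $O(N\log(2+\min\{N,1/\varepsilon\}))$ edges.*

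*Proof.* If $\varepsilon=0$, apply Theorem 2. Otherwise put $M=2\lceil1/\varepsilon\rceil^2$. If $N\le M$, Theorem 2 again gives the bound, so assume $N>M$.

Divide the squares $X$ and $Y$ into $M$ small squares in total, each of diameter at most $\varepsilon\delta$. Put $\gamma=\lceil N/M\rceil\le2N/M$. Split the points in each small square into as few groups of size at most $\gamma$ as possible. There are at most $N/\gamma+M\le2M$ groups, and each is monochromatic.

Choose a representative of each group, and write $p'$ for the representative of the group of $p$. Apply Theorem 2 to the representatives, obtaining a graph $G'$ with $O(M\log M)$ edges. Now join each point $p$ to every neighbour of $p'$ in $G'$. Each edge of $G'$ gives rise to at most $2\gamma$ edges, so the total is $O(N\log M)$.

Let $r\in R$ and $b\in B$. The graph $G'$ has a walk $r',h,x,b'$ of length at most $3|r'b'|$. The new graph contains the walk $r,h,x,b$, whose length is at most
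$$3|r'b'|+2\varepsilon\delta\le3|rb|+8\varepsilon\delta\le(3+\varepsilon)|rb|.\qquad ∎$$

**Proof of the upper bound in Theorem 1.** Apply Lemma 6. For each cluster pair in which one side is a single point, take all edges between the two sides. By property 1, this costs $O(n)$ edges in total.

The remaining cluster pairs use only points from colour classes of size at least two. The number of such points is at most $2\sum_c(|\chi^{-1}(c)|-1)=2m$. Hence each remaining pair has at most $2m$ points, and their sizes sum to $O(m)$. Applying Lemma 7 to each of them gives the bound. ∎

## 5. The lower bound in the plane

The construction is a finite Cantor-type set together with a translate of it. At every scale, edges in one diagonal direction are cheap and edges in the other diagonal direction are expensive.

**Lemma 8.** *For each integer $t\ge1$ there is a planar set of $2^t$ red and $2^t$ blue points such that, for $0\le\varepsilon\le10^{-4t}/3$, every $(3+\varepsilon)$-spanner has at least $t2^{t-1}$ edges.*

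*Proof.* Put $a_i=100^{-i}$. For $u\in\{0,1\}^t$, define a red point and a blue point by
$$r_u=\sum_{i=1}^t u_i\left(-\tfrac38a_i^2,\ a_i\right),\qquad b_u=r_u+(1,0).$$

**Edge lengths.** Clearly $|r_ub_u|=1$. Suppose that $u$ and $v$ first differ in position $j$, and put $\sigma=v_j-u_j\in\{1,-1\}$. Write $b_v-r_u=(1+\xi,\eta)$. Summing geometric series gives
$$\left|\xi+\tfrac38\sigma a_j^2\right|\le0.001a_j^2,\qquad|\eta-\sigma a_j|\le a_j/99.$$
We have the identity
$$|r_ub_v|-1=\xi+\frac{\eta^2}{|r_ub_v|+1+\xi}.$$
Since $a_j\le0.01$, the denominator lies in $[1.989,2.011]$. Also $\eta^2/a_j^2\in[0.979,1.021]$. So the fraction lies in $[0.48a_j^2,\,0.52a_j^2]$, and we obtain
$$1+0.1a_j^2\le|r_ub_v|\le1+0.15a_j^2\qquad\text{if }(u_j,v_j)=(0,1), \tag{5}$$
$$|r_ub_v|\ge1+0.8a_j^2\qquad\text{if }(u_j,v_j)=(1,0). \tag{6}$$
In particular, every edge has length at least $1$.

**Counting edges.** Let $G$ be a $(3+\varepsilon)$-spanner. Fix $1\le j\le t$ and a binary string $z$ of length $j-1$. Let $U_0$ and $U_1$ be the sets of strings in $\{0,1\}^t$ that begin with $z0$ and $z1$, respectively. Say that an edge $r_ub_v$ *belongs to $z$* if $u\in U_0$ and $v\in U_1$.

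We claim that at least $2^{t-j}$ edges of $G$ belong to $z$. Suppose not. Since $|U_0|=|U_1|=2^{t-j}$, there are $u\in U_0$ and $v\in U_1$ such that neither $r_u$ nor $b_v$ is incident to an edge of $G$ belonging to $z$.

By (5) and $\varepsilon\le a_j^2/3$, the graph $G$ has a path from $r_u$ to $b_v$ of length at most
$$(3+\varepsilon)(1+0.15a_j^2)<3+0.8a_j^2.$$
The path has an odd number of edges, each of length at least $1$, and it is not the single edge $r_ub_v$. So it has the form
$$r_u,\ b_{v'},\ r_{u'},\ b_v,$$
and each of its edges is shorter than $1+0.8a_j^2$.

By (5) and (6), an edge whose two indices differ before position $j$ has length at least $1+1000a_j^2$. Hence $v'$ and $u'$ both begin with $z$. The first edge does not belong to $z$, so $v'\in U_0$. The last edge does not belong to $z$, so $u'\in U_1$. But then (6) gives $|r_{u'}b_{v'}|\ge1+0.8a_j^2$, a contradiction. This proves the claim.

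No edge belongs to two strings. Therefore $G$ has at least $\sum_{j=1}^t2^{j-1}2^{t-j}=t2^{t-1}$ edges. ∎

**Proof of the lower bound in Theorem 1.** Every spanner is connected, so it has at least $n-1$ edges. This suffices if $\mu:=\min\{m,1/\varepsilon\}$ is less than $3\cdot10^4$.

Otherwise let $t\ge1$ be the largest integer with $3\cdot10^{4t}\le\mu$. Then $t=\Theta(\log\mu)$, $2^{t+1}\le m$, and $\varepsilon\le10^{-4t}/3$. Take $\lfloor m/2^{t+1}\rfloor$ translates of the set in Lemma 8. Add red points until there are $m+2$ points, and then add $k-2$ points with distinct new colours. This gives $n$ points and $k$ colours.

Place the copies and the added points at mutual distances greater than $10$. A path of stretch at most $4$ for a red–blue pair in one copy cannot leave that copy. So every $(3+\varepsilon)$-spanner has at least
$$\lfloor m/2^{t+1}\rfloor\, t2^{t-1}\ge mt/8$$
edges. Together with the bound $n-1$, this proves the result. ∎

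## 6. Higher dimensions

### 6.1 Proof of Theorem 3(a)

By Lemmas 4 and 6, it suffices to give each cluster pair $(R,B)$ a $(1+\varepsilon/3)$-hub system of size $O(\varepsilon^{-(d-1)/4}(|R|+|B|))$. Scale so that its cubes $X,Y$ have diameter $1$. All distances between a point of $X$ and a point of $Y$ then lie in $[18,42]$.

**Step 1: a small set of blue points.** We use a $\sqrt\varepsilon$-net, as in Dudley's approximation of convex bodies [9] and in approximate Voronoi diagrams [2].

Let $\Pi$ be the perpendicular bisector of the centres of $X$ and $Y$. Every segment from $X$ to $Y$ crosses $\Pi$ inside one fixed $(d-1)$-dimensional ball of radius $1/2$, at distance at least $8$ from both endpoints. Choose a set $Z$ of $O(\varepsilon^{-(d-1)/2})$ points such that every point of this ball is within $\sqrt\varepsilon$ of $Z$. For each $z\in Z$ select a nearest point of $B$, and let $K$ be the set of selected points.

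Let $x\in X$ and $b\in B$, and let the segment $xb$ cross $\Pi$ at $z_0$. Choose $z=z_0+e\in Z$ with $|e|\le\sqrt\varepsilon$. Let $u$ be the unit vector from $x$ towards $b$. The inequality $\sqrt{a^2+s}\le a+s/(2a)$ gives
$$|xz|\le|xz_0|+\langle u,e\rangle+\varepsilon/16,\qquad|zb|\le|z_0b|-\langle u,e\rangle+\varepsilon/16.$$
The point $y\in K$ selected for $z$ therefore satisfies $|xy|\le|xz|+|zb|\le|xb|+\varepsilon/8$. Since $|xy|+|xb|\le84$, it follows that
$$|xy|^2-|xb|^2\le11\varepsilon. \tag{7}$$

**Step 2: at most $d+1$ substitutes for each blue point.** Fix $b\in B$. For $y\in K$, the set
$$\{x\in X:|xy|^2-|xb|^2>11\varepsilon\}$$
is convex, because $|xy|^2-|xb|^2$ is affine in $x$. By (7), these finitely many sets have empty intersection. By Helly's theorem, some subfamily indexed by a set $K_b\subseteq K$ with $|K_b|\le d+1$ already has empty intersection. Thus for each $r\in R$ there is $y\in K_b$ with
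$$|ry|^2\le|rb|^2+11\varepsilon\le(1+\varepsilon/3)^2|rb|^2. \tag{8}$$

**Step 3: sampling.** This step follows the $3$-spanner construction of Baswana and Sen [3]. Let $A$ be a uniformly random subset of $K$ of size $\lceil\sqrt{|K|}\rceil$. For $r\in R$, list $K$ by increasing distance from $r$, with ties broken in a fixed way. Let $\Gamma(r)$ be the initial segment ending at the first element of $A$. Then
$$\mathbb E|\Gamma(r)|=\frac{|K|+1}{|A|+1}\le\sqrt{|K|}.$$
For $b\in B$, put $\Lambda(b)=K_b\cup A$. All other sets of the system are empty.

Given $r\in R$ and $b\in B$, take $y\in K_b$ satisfying (8). If $y\in\Gamma(r)$, then $y$ is a hub for $(r,b)$. Otherwise the last element of $\Gamma(r)$ lies in $A$ and is no farther from $r$ than $y$ is, so it is a hub.

The expected size of the system is $O(\sqrt{|K|}\,(|R|+|B|))$, and $\sqrt{|K|}=O(\varepsilon^{-(d-1)/4})$. ∎

### 6.2 Proof of Theorem 3(b)

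We realize a point–line incidence graph as the graph of closest red–blue pairs. The incidence graph is Elekes's grid [10], taken over a number field. The embedding is a quadratic lifting of the kind Erickson used for halfspace emptiness [11].

Put $g=\lfloor d/5\rfloor$, and fix a totally real number field of degree $g$. One can take a subfield of $\mathbb Q(\cos(2\pi/p))$ for a prime $p\equiv1\pmod{2g}$. For $g=1$ the field is $\mathbb Q$. Let $\mathcal O$ be its ring of integers and $\sigma_1,\dots,\sigma_g$ its real embeddings. We use two standard facts.

- The embeddings map $\mathcal O$ onto a full lattice in $\mathbb R^g$. So for $s\ge1$, the set $\mathcal O(s)=\{x\in\mathcal O:\max_i|\sigma_i(x)|\le s\}$ has $\Theta(s^g)$ elements.
- A nonzero $x\in\mathcal O$ has $\max_i|\sigma_i(x)|\ge1$, because its norm $\prod_i\sigma_i(x)$ is a nonzero integer.

**The incidence graph.** Let $s\ge1$. Take a red vertex for each $(x,y)\in\mathcal O(s)\times\mathcal O(2s^2)$ and a blue vertex for each $(a,c)\in\mathcal O(s)\times\mathcal O(s^2)$. Call them *incident* if $y=ax+c$.

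Each blue vertex has $|\mathcal O(s)|$ incidences. So there are $\Theta(s^{3g})$ vertices and $\Theta(s^{4g})$ incidences. The incidence graph has no $4$-cycle, since two distinct lines over a field share at most one point.

**The embedding.** For $1\le i\le g$, associate with these vertices the vectors
$$u_i=\big(\sigma_i(x)/s,\ \sigma_i(y)/s^2,\ 1\big),\qquad v_i=\big(\sigma_i(a)/s,\ -1,\ \sigma_i(c)/s^2\big).$$
Then $|u_i|^2\le6$, $|v_i|^2\le3$, and $\langle u_i,v_i\rangle=\sigma_i(ax+c-y)/s^2$.

For nonzero $u\in\mathbb R^3$, put $\Phi(u)=uu^{\mathsf T}/|u|^2-I/3$. This lies in the five-dimensional Euclidean space of symmetric $3\times3$ matrices of trace zero, with the Frobenius inner product. Direct calculation gives
$$\langle\Phi(u),\Phi(v)\rangle=\frac{\langle u,v\rangle^2}{|u|^2|v|^2}-\frac13.$$

Place the red vertex at $r=(\Phi(u_i))_{i\le g}$ and the blue vertex at $b=(-\Phi(v_i))_{i\le g}$, in $\mathbb R^{5g}\subseteq\mathbb R^d$. Since $\Phi(u)$ determines $u$ up to scaling, distinct vertices of one colour get distinct points. Furthermore,
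$$|rb|^2=\frac{2g}3+2\sum_{i=1}^g\frac{\langle u_i,v_i\rangle^2}{|u_i|^2|v_i|^2}.$$

Incident pairs are therefore at distance $\ell=\sqrt{2g/3}$. Every other red–blue pair satisfies
$$|rb|^2\ge\ell^2+\frac1{9s^4}=\ell^2\Big(1+\frac1{6gs^4}\Big),\qquad\text{so}\qquad|rb|>\ell\Big(1+\frac1{18gs^4}\Big).$$

**Forced edges.** Suppose $\varepsilon\le1/(18gs^4)$. A path between an incident pair, other than the direct edge, either has at least five edges, or has three edges of which at least one is not an incidence. In both cases it is longer than $(3+\varepsilon)\ell$. So every $(3+\varepsilon)$-spanner contains all incidence edges, which is $\Omega(s^g)$ edges per point.

Finally, put $s=\min\{(18g\varepsilon)^{-1/4},\ c_0n^{1/(3g)}\}$, where $c_0>0$ is a small constant depending on $d$. If $s<1$, the asserted bound follows from connectivity. Otherwise the construction has at most $n$ points when $c_0$ is small enough. Take as many far-apart copies as fit, and pad with distant points. The copies contain at least $n/2$ points, so $\Omega(ns^g)$ edges are forced. ∎

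## 7. The running time in Theorem 1

We use the real RAM with the usual operations for compressed quadtrees [13].

**The points $\nu(p)$.** Compute a split tree and a well-separated pair decomposition with separation $10$. This takes $O(n\log n)$ time and gives $O(n)$ pairs [5]. Any two distances across one pair differ by a factor of at most $1.4$.

At each tree node keep two of its points with different colours, or one point if the node is monochromatic. In each pair, each node offers its kept points to the other node. The price of these offers is the length of one fixed segment across the pair.

A top-down pass maintains the cheapest offer made to a node or its ancestors, and the cheapest offer whose colour differs from that one's. At the leaf $p$, this gives the cheapest offer $\nu(p)$ not of colour $\chi(p)$. If $\chi(q)\ne\chi(p)$, the pair separating $p$ from $q$ makes such an offer at price at most $1.4|pq|$. Thus $w(p)\le1.4^2|pq|$, and (3) holds.

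**The reduction.** Build a compressed quadtree in $O(n\log n)$ time [13]. One traversal gives the leaders and the values $\tau(x)$. The links need $O(n)$ cell queries of $O(\log n)$ time each. The cluster pairs, and the groups of Lemma 7, are found by sorting.

**The graphs from Theorem 2.** It remains to build such a graph, with $O(N\log N)$ edges, on $N$ red and blue points in expected time $O(N\log^3N)$. This suffices because our calls have $N=O(\min\{n,\varepsilon^{-2}\})$ and their sizes sum to $O(n)$.

We may assume general position, by symbolic perturbation. A sufficiently small perturbation preserves all strict inequalities between distances, so a graph that is valid for the perturbed points is valid for the original ones.

Order every pair with its red point first. Then only the random order $b_1,b_2,\dots$ of the blue points matters, and $\Gamma(r)$ consists of the successive nearest neighbours of $r$ in the prefixes of this order.

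Enlarge $\Lambda(b_l)$ so that it consists of $b_l$ and all $b_j$, $j<l$, for which $b_jb_l$ is a Delaunay edge of $\{b_1,\dots,b_j,b_l\}$. This contains the original set, because the two sites nearest to any point are Delaunay neighbours. The calculation in (2) bounds the expected total size by $O(N\log N)$.

The points $b_j$ and $b_l$ form such an edge exactly when $b_l$ conflicts with a triangle, possibly unbounded, created when $b_j$ is inserted. So these sets can be read from the conflict lists of the randomized incremental Delaunay algorithm, in expected time $O(N\log N)$ [7]. The cases $j\le2$ are handled directly.

For the remaining steps we use the following structure. Given a sequence $x_1,\dots,x_s$ with $s\le N$, build a balanced binary tree over it, and store at each node a Voronoi diagram of its points with a point-location structure [6]. This takes $O(s\log^2N)$ expected time. For a query point $y$, put $\varphi(i)=\min_{j\le i}|yx_j|$. A root-to-leaf descent performs a binary search over $i$, evaluating $\varphi$ and a point attaining it at each probe, in $O(\log^2N)$ total time. We use the structure twice.

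1. On the blue sequence with $y=r$, it finds the next element of $\Gamma(r)$. This is the first index at which $\varphi$ drops below its current value.
2. For each blue $h$, build it on $\{x:h\in\Gamma(x)\}$, sorted by distance from $h$. With $y=b$, the point $x(b,h)$ of Lemma 4 is the point attaining $\varphi(i)$ at an index $i$ that minimizes $\max\{|x_ih|,\varphi(i)\}$. The first term is nondecreasing in $i$ and the second is nonincreasing, so binary search applies.

The total length of the sequences and the number of queries are both $O(N\log N)$ in expectation. If the hub system is larger than twice the bound on its expected size, we restart. By Markov's inequality the expected number of trials is at most two. The expected time is therefore $O(N\log^3N)$, which completes the proof of Theorem 1. ∎

## References

1. I. Althöfer, G. Das, D. Dobkin, D. Joseph, J. Soares. On sparse spanners of weighted graphs. *Discrete Comput. Geom.* 9 (1993).
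2. S. Arya, T. Malamatos, D. M. Mount. Space-time tradeoffs for approximate nearest neighbor searching. *J. ACM* 57 (2009).
3. S. Baswana, S. Sen. A simple and linear time randomized algorithm for computing sparse spanners in weighted graphs. *Random Structures Algorithms* 30 (2007).
4. P. Bose, P. Carmi, M. Couture, A. Maheshwari, P. Morin, M. Smid. Spanners of complete $k$-partite geometric graphs. *SIAM J. Comput.* 38 (2009). arXiv:0712.0554.
5. P. B. Callahan, S. R. Kosaraju. A decomposition of multidimensional point sets with applications to $k$-nearest-neighbors and $n$-body potential fields. *J. ACM* 42 (1995).
6. M. de Berg, O. Cheong, M. van Kreveld, M. Overmars. *Computational Geometry: Algorithms and Applications*, 3rd ed. Springer, 2008.
7. K. L. Clarkson, P. W. Shor. Applications of random sampling in computational geometry, II. *Discrete Comput. Geom.* 4 (1989).
8. E. Cohen. Size-estimation framework with applications to transitive closure and reachability. *J. Comput. Syst. Sci.* 55 (1997).
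9. R. M. Dudley. Metric entropy of some classes of sets with differentiable boundaries. *J. Approx. Theory* 10 (1974).
10. G. Elekes. Sums versus products in number theory, algebra and Erdős geometry. In *Paul Erdős and His Mathematics II*, 2002.
11. J. Erickson. New lower bounds for halfspace emptiness. *Proc. FOCS*, 1996.
12. T. Fung, C. D. Tóth. Bichromatic geometric spanners. *Proc. APPROX*, 2026. Full version: arXiv:2607.10062.
13. S. Har-Peled. *Geometric Approximation Algorithms.* American Mathematical Society, 2011.
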